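\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TC}[2]{TC^{#1,#2}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\secat}{\operatorname{secat}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\P}{\mathcal{P}}

\title{Stabilisation and triviality of effective topological complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Effective topological complexity of a $G$-space is the limit of a non-increasing sequence $\TC{G}{k}$. We show that, from $k=2$ on and up to an additive constant, every non-increasing sequence arises from a finite group acting on a simply connected finite complex. We also disprove the guess of Błaszczyk and Kaluba that the limit equals $1$ if and only if the orbit space is contractible. The ``if'' part fails for every non-trivial finite group. The ``only if'' part holds for cyclic groups, and for no other group of odd order.
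\end{abstract}

\section{Introduction}

Farber's topological complexity $TC(X)$ counts the continuous rules needed to plan motion in a configuration space $X$ \cite{Farber}. When a group $G$ acts on $X$, Błaszczyk and Kaluba \cite{BK} allow the robot to leap between states in the same orbit. Permitting $k-1$ leaps gives an invariant $\TC{G}{k}(X)$, and
\[ TC(X)=\TC{G}{1}(X)\geq \TC{G}{2}(X)\geq \TC{G}{3}(X)\geq\cdots. \]
The limit $\TC{G}{\infty}(X)$ is the \textit{effective topological complexity} of $X$.

Two basic questions were left open in \cite[Section 7.2]{BK}. The first is how much each additional leap can help: which sequences occur, how late can they stabilise, and how far can they drop in one step? The sequence is constant from $k=2$ on for free actions of finite groups \cite[Theorem 5.1]{BK}. The same holds whenever the orbit map is a fibration, by Błaszczyk--Espinosa Baro--Viruel \cite{BEV}, and it always holds for the variant of Cadavid-Aguilar et al.\ \cite[Proposition 2.5]{CGGI}. A reflection of a sphere produces a drop at $k=3$. We know of no earlier example with a later drop.

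The second question is when symmetries make motion planning trivial. For a finite group and a finite-dimensional $G$-CW complex, Błaszczyk and Kaluba guessed that $\TC{G}{\infty}(X)=1$ if and only if $X/G$ is contractible. The problem of characterising these spaces is taken up in \cite[Section 4]{BEV} and described as apparently open in Grant's survey \cite{Grant}. It is shown in \cite{BEV} that $\TC{G}{\infty}(X)=1$ forces the orbit map to be null-homotopic, and that $\TC{G}{\infty}(X)=TC(X/G)$ when the orbit map has a section.

Our answer to the first question grows out of the following mechanism.

\begin{example}
A machine has $m$ joints, and we wish to bring them all to rest. A joint can be brought to rest continuously once it has been folded along a mirror. However, the symmetry which mirrors the $j$-th joint also twists the earlier ones, and this is harmless only if they are at rest already. A single rule must therefore treat the joints one at a time, using $m$ leaps. Now add further mirrors for the first $m-1$ joints, each of which twists only the last joint. With two rules we can park the last joint, and then a single leap finishes the job. So two rules suffice from the first leap on, but one of them can be spared only at the $m$-th leap.
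\end{example}

We turn this into a linear action on a product of spheres and obtain the following.
\begin{itemize}
\item Let $a_2\geq a_3\geq\cdots$ be any sequence of positive integers. For every large $C$ there is a simply connected finite $G$-complex $Y$, with $G$ an elementary abelian $2$-group, such that
\[ \TC{G}{k}(Y)=a_k+C \quad\textnormal{for all $k\geq 2$} \]
(Theorem \ref{thm:TC} and Corollary \ref{cor:TC}). Thus the successive differences from $k=2$ on are subject to no restriction at all. For the effective category of \cite{BEV}, no constant is needed and the space is a product of spheres (Theorem \ref{thm:cat}).
\item Stabilisation can be arbitrarily slow even for involutions on closed manifolds (Theorem \ref{thm:involutions}). On the other hand, once the term $k=1$ is included, some non-increasing sequences never occur (Proposition \ref{prop:restriction}).
\end{itemize}
As for the second question, both halves of the guess are false, but in different ways.
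\begin{itemize}
\item Every non-trivial finite group acts on finite complexes with contractible orbit space and arbitrarily large $\TC{G}{\infty}$ (Theorem \ref{thm:if}). Real projective spaces with a reflection are examples.
\item If $G$ is cyclic, then $\TC{G}{\infty}(X)=1$ does imply that $X/G$ is contractible (Theorem \ref{thm:cyclic}). This fails for every non-nilpotent group and for every non-cyclic group of odd order (Theorem \ref{thm:noncyclic}).
\end{itemize}
Either of $\TC{G}{\infty}(X)$ and $TC(X/G)$ can equal $1$ while the other is arbitrarily large, even for simply connected closed manifolds (Corollary \ref{cor:manifolds}).

\section{Preliminaries}

Throughout, $G$ is a finite group and a \textit{$G$-complex} is a connected $G$-CW complex. As in \cite{BK}, all invariants are non-reduced: the sectional category $\secat$ of a fibration is the least number of open sets which cover the base and admit sections.

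\subsection{Effective invariants}

The \textit{saturated diagonal} of a $G$-complex $X$ is
\[ \daleth(X)=\bigcup_{g\in G}\Gamma_g\subseteq X\times X, \qquad \Gamma_g=\{(x,gx)\mid x\in X\}. \]
We write $p_1,p_2\colon\daleth(X)\to X$ for the projections. Let $\P_k(X)$ be the space of \textit{broken paths}, that is, of $k$-tuples of paths in which each path ends in the orbit where the next one begins. The two outer endpoints give a fibration $\pi_k\colon\P_k(X)\to X\times X$. Let $q_k$ be its restriction over $X\times\{o\}$ for a point $o\in X$. Following \cite{BK} and \cite{BEV}, respectively, put
\[ \TC{G}{k}(X)=\secat(\pi_k),\qquad \cat^{G,k}(X)=\secat(q_k). \]
Joining two broken paths at $o$ and using the product inequality for $\secat$, we have (cf.\ \cite{BEV})
\begin{equation}\label{eq:catTC}
\cat^{G,k}(X)\leq\TC{G}{k}(X),\qquad \TC{G}{2k-1}(X)\leq 2\cat^{G,k}(X)-1.
\end{equation}

Two maps $f,f'\colon U\to X$ \textit{differ by a leap} if $f'(u)\in Gf(u)$ for all $u\in U$. They are \textit{$k$-linked} if one is obtained from the other by homotopies and at most $k-1$ leaps, and \textit{linked} if this holds for some $k$. Thus $q_k$ has a section over $U$ if and only if the inclusion of $U$ is $k$-linked to a constant map. By \eqref{eq:catTC}, $\TC{G}{\infty}(X)=1$ if and only if $\id_X$ is linked to a constant map.

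\subsection{Lower and upper bounds}

If $\ell$ cohomology classes of the base of a fibration vanish on the total space and have non-zero product, then $\secat>\ell$ \cite[Theorem 4]{Schwarz}. To find such classes, let $f_j\colon\P_k(X)\to X$ be the initial point of the $(j+1)$-st path, $0\leq j\leq k-1$. Then $\pi_k\simeq(f_0,f_{k-1})$, and each $(f_{j-1},f_j)$ is homotopic to a map into $\daleth(X)$. On the total space of $q_k$ we have $q_k=f_0$, and $f_{k-1}$ is null-homotopic.

\begin{lemma}\label{lem:lower}
Let $a_1,\ldots,a_\ell\in H^*(X;\F_p)$ have positive degrees and non-zero product.
\begin{enumerate}
\item[\textnormal{(1)}] If $p_1^*a_i=p_2^*a_i$ for all $i$, then $\cat^{G,k}(X)>\ell$ for all $k$.
\item[\textnormal{(2)}] If $|G|=2$ and all $a_i$ are $G$-invariant, then $\cat^{G,k}(X)>\lfloor\ell/k\rfloor$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a class $a$ of positive degree, $q_k^*a=\sum_{j=1}^{k-1}\delta_j(a)$, where $\delta_j(a)=f_{j-1}^*a-f_j^*a$ is a pull-back of $\delta(a)=p_1^*a-p_2^*a$. This proves (1). In case (2), $\daleth(X)$ is the union of two subcomplexes $\Gamma_g$, and each $\delta(a_i)$ vanishes on both. Hence $\delta_j(a_i)\delta_j(a_{i'})=0$ for all $i,i',j$. Since $j$ takes only $k-1$ values, a product of $k$ of the $a_i$ lies in $\ker q_k^*$.
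\end{proof}

For upper bounds we use partitions in place of open covers, as is customary.

\begin{lemma}\label{lem:partition}
If the base of a fibration is compact and semi-algebraic, and is a union of $\ell$ semi-algebraic sets which admit sections, then $\secat\leq\ell$.
\end{lemma}

\begin{proof}
Triangulate so that each of the sets is a union of open simplices, and let $A$ be one of them. In the barycentric subdivision, let $L$ be the full subcomplex spanned by the barycentres of the open simplices in $A$. Then $L\subseteq A$, and the open star of $L$ contains $A$ and deformation retracts onto $L$. By homotopy lifting, the open star admits a section.
\end{proof}

\subsection{Passing to closed manifolds}

\begin{lemma}\label{lem:double}
For every simply connected finite $G$-complex $X$ there is a simply connected closed smooth $G'$-manifold $M$, where $G'=G\times\Z/2$, such that $M/G'\simeq X/G$ and $\TC{G'}{\infty}(M)=\TC{G}{\infty}(X)$.
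\end{lemma}

\begin{proof}
The invariants $\TC{G}{k}$ depend only on the $G$-homotopy type \cite[Theorem 3.3]{BK}. So we may replace $X$ by a smooth invariant regular neighbourhood $Q$ in a large linear representation, with $\partial Q$ connected. Let $M$ be the double of $Q$, with $\Z/2$ exchanging the halves. It is simply connected, and $M/G'=Q/G$. The fold $M\to Q\subseteq M$ is a retraction which takes $G'$-orbits to $G$-orbits, and it differs from $\id_M$ by a leap. Hence $\TC{G'}{k+2}(M)\leq\TC{G}{k}(Q)\leq\TC{G'}{k}(M)$.
\end{proof}

\section{Calculations of $\cat^{G,k}$}

\subsection{Contractions}

\begin{definition}
Let $X$ be a compact semi-algebraic $G$-space with a fixed point $o$. A \textit{$k$-contraction of height $c$} consists of a function $\lambda\colon X\to\{0,\ldots,c\}$ and a section of $q_k$ over each level set of $\lambda$. We require that the sets $\{\lambda\geq i\}$ be closed and semi-algebraic, that $\lambda(o)=0$, and that $o$ be sent to the constant broken path.
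\end{definition}

By Lemma \ref{lem:partition}, a $k$-contraction of height $c$ gives $\cat^{G,k}(X)\leq c+1$. Clearly it also gives a $(k+1)$-contraction of the same height. Heights add under products with the component-wise action of the product group. Indeed, a level set of $\lambda(x)+\lambda'(x')$ is a disjoint union of products of level sets, each of them closed in it.

On a product of $N$ odd-dimensional spheres, let $\varphi(x,y)$ be the number of coordinates in which $x$ and $y$ are antipodal. The sets $\{\varphi\geq i\}$ are closed. Over each level set of $\varphi$ there is a continuous choice of paths from $x$ to $y$, constant when $x=y$, which we call the \textit{standard planner} (cf.\ \cite{Farber}). It uses half great circles directed by a fixed unit vector field in the antipodal coordinates, and shortest arcs in the others. In particular, $\varphi(-,o)$ defines a $1$-contraction of height $N$.

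\subsection{The manifolds $B_m$}

Fix $m\geq 1$. Let $G_m$ be the elementary abelian $2$-group with basis
\[ A=\{\sigma_1,\ldots,\sigma_m,\tau_1,\ldots,\tau_{m-1}\}. \]
Let $S$ be the unit sphere of $\mathbb{R}^2\oplus\mathbb{C}^A$, with coordinates $(s,t,(z_a)_{a\in A})$ and base point $o=(1,0,0)$. It has dimension $4m-1$. Let $B_m$ be the product of $m$ copies of $S$, with the following action:
\begin{itemize}
\item $\sigma_j$ negates $t$ in the $j$-th factor, and $z_{\sigma_j}$ in the $l$-th factor for each $l<j$;
\item $\tau_j$ negates $t$ in the $j$-th factor, and $z_{\tau_j}$ in the $m$-th factor.
\end{itemize}
The point $(o,\ldots,o)$ is fixed.

\begin{lemma}\label{lem:upper}
$B_m$ has a $2$-contraction of height $1$ and an $(m+1)$-contraction of height $0$.
\end{lemma}

\begin{proof}
We use the folding argument of \cite[Proposition 5.7]{BK}. To \textit{fold} a coordinate $x_j\in S$ is to replace $t$ by $|t|$. The result lies in a closed hemisphere, which strongly deformation retracts to $o$.

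For the first claim let $\lambda(x)=1$ if $x_m=-o$, and $\lambda(x)=0$ otherwise. On each level set, move $x_m$ to $o$ by the standard planner. On points with $x_m=o$, each $\tau_j$ merely negates $t$ in the $j$-th factor. So folding $x_1,\ldots,x_{m-1}$ simultaneously is a single leap. Then contract the hemispheres.

On points with $x_1=\cdots=x_{j-1}=o$, the element $\sigma_j$ merely negates $t$ in the $j$-th factor. So we may fold $x_j$ by a leap and contract it to $o$. Doing this for $j=1,\ldots,m$ proves the second claim.
\end{proof}

Let $u_j\in H^*(B_m;\F_2)$ be the top class of the $j$-th factor, and put $\mu_i=u_iu_{i+1}\cdots u_m$. The next relation says that a leap can alter only the first factor of $\mu_i$.

\begin{lemma}\label{lem:relation}
For $1\leq i<m$ we have $p_1^*\mu_i=p_1^*u_i\cdot p_2^*\mu_{i+1}$ in $H^*(\daleth(B_m);\F_2)$.
\end{lemma}

\begin{proof}
Let $X$ be the product of the factors numbered $i,\ldots,m$, and let $D=\dim X$. The projection $B_m\to X$ is equivariant, so it suffices to prove the relation in $H^D(\daleth(X);\F_2)$.

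Write $g\in G_m$ as a product of distinct basis elements. If some $\tau_j$ occurs, then $g$ negates a complex coordinate of the $m$-th factor. If some $\sigma_j$ with $j>i$ occurs, then $g$ negates a complex coordinate of the $i$-th factor. In both cases $\dim X^g\leq D-2$. Otherwise $g$ acts on $X$ either trivially or as $\sigma_i$.

Since $\Gamma_g\cap\Gamma_h\cong X^{g^{-1}h}$, two of the sets $R_g=\Gamma_g\cup\Gamma_{g\sigma_i}$ either coincide or meet in dimension at most $D-2$. By the Mayer--Vietoris sequence, a class in $H^D(\daleth(X);\F_2)$ is determined by its restrictions to the $R_g$. Now $\sigma_i$ acts trivially on the factors numbered $i+1,\ldots,m$, so in these factors $p_2=g\circ p_1$ on $R_g$. As $g$ acts trivially on mod $2$ cohomology, $p_2^*\mu_{i+1}=p_1^*\mu_{i+1}$ on $R_g$. Multiply by $p_1^*u_i$.
\end{proof}

Iterating, we obtain on $\P_k(B_m)$ the identity
\begin{equation}\label{eq:chain}
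f_0^*\mu_1=f_0^*u_1\cdot f_1^*u_2\cdots f_{j-1}^*u_j\cdot f_j^*\mu_{j+1}\qquad(j<k,\ j<m).
\end{equation}
Taking $j=k-1$ shows that
\begin{equation}\label{eq:vanish}
q_k^*\mu_1=0\quad\textnormal{for $k\leq m$.}
\end{equation}
Thus $\cat^{G_m,k}(B_m)$ equals $2$ for $2\leq k\leq m$, and equals $1$ for $k>m$.

\begin{theorem}\label{thm:cat}
Let $b_1\geq b_2\geq\cdots$ be positive integers with limit $b_\infty$, and suppose that $b_1-b_2\geq\sum_{k\geq 2}(b_k-b_\infty)$. Then an elementary abelian $2$-group $G$ acts linearly on a product $X$ of $b_1-1$ spheres of odd dimensions at least $3$, in such a way that
\[ \cat^{G,k}(X)=b_k\quad\textnormal{for all $k\geq 1$.} \]
More precisely, $X$ has a $k$-contraction of height $b_k-1$, and $\ker q_k^*$ contains $b_k-1$ mod $2$ classes with non-zero product. In particular, the terms $b_2\geq b_3\geq\cdots$ can be prescribed arbitrarily.
\end{theorem}

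\begin{proof}
Put $n_m=b_m-b_{m+1}$ for $m\geq 2$, and
\[ n_1=b_1-b_2-\sum_{m\geq 2}(m-1)n_m=b_1-b_2-\sum_{k\geq 2}(b_k-b_\infty)\geq 0. \]
Let $X$ be the product of $n_m$ copies of $B_m$ for each $m\geq 1$ and of $b_\infty-1$ copies of $S^3$. Let $G$ be the corresponding product of the groups $G_m$, acting trivially on the latter spheres. The total number of spheres is $\sum_m mn_m+b_\infty-1=b_1-1$. For $k=1$ use the standard planner and the top classes of these spheres.

For $k\geq 2$, Lemma \ref{lem:upper} gives a $k$-contraction of height $\sum_{m\geq k}n_m+b_\infty-1=b_k-1$. Consider the top classes of the factors $B_m$ with $m\geq k$ and of the factors with trivial action. They lie in $\ker q_k^*$, by \eqref{eq:vanish} and Lemma \ref{lem:lower}(1) with its proof, because broken paths project to broken paths in each factor. There are $b_k-1$ of them and their product is non-zero.
\end{proof}

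\begin{example}
The same manifolds give late and large drops of $\TC{G}{k}$. Let $X=(B_m)^r$ and $G=(G_m)^r$. We claim that
\[ \TC{G}{2m}(X)>r,\qquad \TC{G}{2m+1}(X)=1. \]
The equality follows from Lemma \ref{lem:upper} and \eqref{eq:catTC}. On $\P_{2m}(B_m)$, the class $f_0^*\mu_1$ is a multiple of $f_{m-1}^*u_m$ by \eqref{eq:chain}, and symmetrically $f_{2m-1}^*\mu_1$ is a multiple of $f_m^*u_m$. But $p_1^*u_m\cdot p_2^*u_m=0$, because the saturated diagonal of the last factor has dimension $\dim S$. So $\mu_1\otimes\mu_1\in\ker\pi_{2m}^*$, and the $r$ classes of this form on $X\times X$ have non-zero product.
\end{example}

\section{The sequence $\big(\TC{G}{k}\big)_{k=1}^\infty$}

\subsection{Realisation}

The topological complexity of a wedge is often governed by the categories of the summands; see Cohen--Pruidze \cite{CP} and Dranishnikov--Sadykov \cite{DS}. We use this idea to pass from $\cat^{G,k}$ to $\TC{G}{k}$.

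\begin{theorem}\label{thm:TC}
Let $a_1\geq a_2\geq\cdots$ be positive integers with limit $a_\infty$. Suppose that
\[ a_1-a_2\geq\sum_{k\geq 2}(a_k-a_\infty)\qquad\textnormal{and}\qquad a_1\leq 2a_\infty-4. \]
Then there are an elementary abelian $2$-group $G$ and a simply connected finite $G$-complex $Y$ with $\TC{G}{k}(Y)=a_k$ for all $k\geq 1$.
\end{theorem}

\begin{proof}
Put $C=a_\infty-2$ and apply Theorem \ref{thm:cat} to $b_k=a_k-C$. We obtain a product $X$ of $N=a_1-a_\infty+1$ spheres, and $N+1\leq C$ by assumption. Let $T=(S^3)^C$ carry the trivial action, and let $Y=X\vee T$, with wedge point $o$. Fix $k$ and write $c=b_k-1$. Then $c\geq 1$, and we must show that $\TC{G}{k}(Y)=C+c+1$.

For the lower bound, restrict $\pi_k$ to $X\times T\subseteq Y\times Y$. The equivariant retractions of $Y$ onto $X$ and $T$ turn a broken path from $x\in X$ to $y\in T$ into a broken path from $x$ to $o$ in $X$ and an unbroken path from $o$ to $y$ in $T$. Hence the $c$ classes on $X$ provided by Theorem \ref{thm:cat} and the $C$ generators of $H^3(T;\F_2)$ all vanish on the total space. Their product on $X\times T$ is non-zero.

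For the upper bound, take a $k$-contraction of $X$ of height $c$, with level function $\lambda$. Write $X^\circ=X\setminus\{o\}$ and $T^\circ=T\setminus\{o\}$. We divide $Y\times Y$ into three parts, and assign to each point a level in $\{0,\ldots,C+c\}$ and a broken path.
\begin{enumerate}
\item[(i)] The closed set $(X\times T)\cup(T\times X)$. A point $(x,y)\in X\times T$ has level $\lambda(x)+\varphi(o,y)$. Go from $x$ to $o$ by the contraction, and prolong the last path to $y$ by the standard planner. The point $(y,x)$ gets the same level and the reversed broken path. The two prescriptions overlap only at $(o,o)$, where they agree.
\item[(ii)] The set $X^\circ\times X^\circ$. Use the standard planner of $X$. The level is $c+1+\varphi$, which is at most $C+c$.
\item[(iii)] The set $T^\circ\times T^\circ$. Use the standard planner of $T$. The level is $\varphi-1$ if $\varphi\geq 1$, and $C+c$ if $\varphi=0$.
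\end{enumerate}
Within each part, the broken paths vary continuously on each level set. It remains to see that each part meets a given level set in a relatively closed subset. This is clear for (i). A limit point of (ii) outside (ii) has the form $(x,o)$ or $(o,x)$ with $x\in X$. Its level is at most $c$, whereas the levels in (ii) exceed $c$. Finally, consider points of (iii) with $\varphi=i$. A limit point of these outside (iii) has the form $(o,y)$ or $(y,o)$ with $y\in T$, and its level $\varphi(o,y)$ lies between $i$ and $C$. It thus differs from $i-1$ and, as $c\geq 1$, from $C+c$.

So $\pi_k$ has a section over each of the $C+c+1$ level sets, and Lemma \ref{lem:partition} applies.
\end{proof}

\begin{corollary}\label{cor:TC}
For any sequence $a_2\geq a_3\geq\cdots$ of positive integers and any sufficiently large $C$, there are an elementary abelian $2$-group $G$ and a simply connected finite $G$-complex $Y$ with $\TC{G}{k}(Y)=a_k+C$ for all $k\geq 2$.
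\end{corollary}

\begin{proof}
Put $a_1=a_2+\sum_{k\geq 2}(a_k-a_\infty)$. The sequence $(a_k+C)$ satisfies both hypotheses of Theorem \ref{thm:TC} once $C\geq a_1-2a_\infty+4$.
\end{proof}

Passing to a regular neighbourhood, one can take $Y$ to be a compact smooth $G$-manifold with boundary.

\subsection{Involutions}

The groups above grow with the length of the sequence. This is not needed for slow stabilisation.

\begin{theorem}\label{thm:involutions}
For every $m\geq 1$ there is a closed smooth manifold $M$ with a smooth involution such that $\TC{\Z/2}{k}(M)>\lfloor m/k\rfloor$ for all $k$, while $\TC{\Z/2}{\infty}(M)\leq 5$. In particular, $\TC{\Z/2}{k}(M)>\TC{\Z/2}{\infty}(M)$ for all $k\leq m/5$.
\end{theorem}

\begin{proof}
Let $W=(\Z/2)^m$ act on $F=(S^2)^m$, the $i$-th basis element $r_i$ reflecting the $i$-th factor. Pick a point $o\in S^2$ on the mirror. Let $E\to S^2$ be the connected regular branched cover with group $W$ and $2m$ branch points, with monodromies $r_1,r_1,\ldots,r_m,r_m$. The non-trivial stabilisers on the surface $E$ are exactly the groups $\langle r_i\rangle$. Hence the subgroup $K\subseteq W$ of products of an even number of the $r_i$ acts freely on $E$. Put $M=(F\times E)/K$. This is a bundle over the surface $E/K$ with fibre $F$, and $W/K=\Z/2$ acts on it.

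The submanifolds $\{x_i=o\}$ of $M$ are invariant. They intersect transversely in a section of the bundle, which meets a fibre in one point. So their mod $2$ Poincaré duals are $m$ invariant classes with non-zero product. Lemma \ref{lem:lower}(2) and \eqref{eq:catTC} give the lower bound.

For $e\in E$ let $j_e\colon F\to M$ be the map $x\mapsto[x,e]$. Its homotopy class does not depend on $e$. Let $c_i\colon F\to F$ replace the first $i$ coordinates by $o$. If $e$ is fixed by $r_i$, then the involution takes $[x,e]$ to $[r_ix,e]$. Thus folding the $i$-th coordinate is a leap, and $j_ec_{i-1}$ is $2$-linked to $j_ec_i$. It follows that $j_e$ is $(m+1)$-linked to a constant map. The surface $E/K$ is covered by three open sets contractible in it, and their preimages in $M$ deform into a fibre. Therefore $\cat^{\Z/2,m+1}(M)\leq 3$, and \eqref{eq:catTC} gives the upper bound.
\end{proof}

\subsection{A restriction}

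Theorem \ref{thm:TC} would be false with no hypotheses on the sequence.

\begin{proposition}\label{prop:restriction}
If $X$ is a finite $G$-complex with $\TC{G}{\infty}(X)=1$, then $\cat^{G,2}(X)\leq\lceil\cat(X)/2\rceil$. Consequently, no sequence $\big(\TC{G}{k}(X)\big)_{k=1}^\infty$ with limit $1$ begins with three equal even numbers.
\end{proposition}

\begin{proof}
Let $A$ be a based CW complex. Call a map $\Sigma A\to X$ \textit{short} if it is $2$-linked to a constant map. This property is preserved by homotopies and by composition with elements of $G$. We claim that it is also preserved by leaps.

Suppose that $f$ and $f'$ differ by a leap and that $f'$ is short. After translating $f'$, we may assume that both maps take the base point to the same point $x$. There is a map $r\colon\Sigma A\to\daleth(X)$ with $p_1r\simeq f'$ and $p_2r$ null-homotopic. Translating $p_2r$, we arrange that $r$ takes the base point into the diagonal. Dragging the base point along the diagonal, we further arrange that it goes to $(x,x)$ and that $p_1r\simeq f'$ as based maps. In the group of based homotopy classes $[\Sigma A,\daleth(X)]$, the element $(f,f')\cdot(f',f')^{-1}\cdot r$ has projections $f$ and $p_2r$. So $f$ is short, proving the claim.

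As $\id_X$ is linked to a constant map, every map $\Sigma A\to X$ is therefore short. The inclusion of a union of two open sets, each contractible in $X$, factors up to homotopy through the first Ganea space $\Sigma\Omega X$ \cite[Chapters 1 and 2]{CLOT}. Grouping the sets of a categorical cover in pairs gives the inequality. If $TC(X)=2j$, then $\cat(X)\leq 2j$, and so $\TC{G}{3}(X)\leq 2j-1$ by \eqref{eq:catTC}.
\end{proof}

\section{Effective topological complexity and the orbit space}

In this section base points are fixed by the group, and the action on suspension coordinates is trivial. Thus $\daleth(\Sigma X)=\Sigma\daleth(X)$. If $H\subseteq G$ and $Z$ is a based $H$-complex, the induced complex $G_+\wedge_HZ$ is a wedge of copies of $Z$ indexed by $G/H$. Its orbit space is $Z/H$, and its saturated diagonal is a wedge of copies of $\daleth(Z)$ indexed by $G/H\times G/H$.

\subsection{Contractible orbit spaces}

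\begin{theorem}\label{thm:if}
For every non-trivial finite group $G$ and every $n\geq 1$, there is a finite $G$-complex $X$ such that $X/G$ is contractible and $\TC{G}{\infty}(X)>n$.
\end{theorem}

\begin{proof}
Choose a subgroup $H\subseteq G$ of prime order $p$ and let it act on the unit ball of $\mathbb{C}^n$ by $p$-th roots of unity. Let $Z$ be the quotient of the ball which identifies each boundary point with its translates, based at $0$. For $p=2$ this is $\mathbb{R}P^{2n}$ with a reflection. The orbit space $Z/H$ is the cone on the lens space $L=S^{2n-1}/H$, and $Z^H=L\sqcup\{0\}$.

The space $Z$ is the $2n$-skeleton of the standard $K(\Z/p,1)$. So $H^2(Z;\F_p)$ is generated by a class $y$ with $y^n\neq 0$, and $H^1(Z;\F_p)\to H^1(Z^H;\F_p)$ is onto. Now $\daleth(Z)$ consists of $p$ copies $\Gamma_h$ of $Z$ glued along $Z^H$. Attaching them one at a time, we see from the Mayer--Vietoris sequence that a class in $H^2(\daleth(Z);\F_p)$ is determined by its restrictions to the $\Gamma_h$. Since $H$ fixes $y$, we get $p_1^*y=p_2^*y$.

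Put $X=G_+\wedge_HZ$, and let $\tilde y$ restrict to $y$ on each wedge summand. Then $p_1^*\tilde y=p_2^*\tilde y$ and $\tilde y^n\neq 0$. Apply Lemma \ref{lem:lower}(1) and \eqref{eq:catTC}.
\end{proof}

\subsection{Cyclic groups}

\begin{theorem}\label{thm:cyclic}
Let $G$ be a finite cyclic group and $X$ a finite-dimensional $G$-complex. If $\TC{G}{\infty}(X)=1$, then $X/G$ is contractible.
\end{theorem}

The work is contained in the following homological statement.

\begin{lemma}\label{lem:cyclic}
Let $G$ be a cyclic $p$-group and $X$ a finite-dimensional $G$-complex. Suppose that
\[ p_{1*}-p_{2*}\colon H_n(\daleth(X);\F_p)\to H_n(X;\F_p) \]
is onto for all $n\geq 1$. Then $X/G$ is mod $p$ acyclic.
\end{lemma}

\begin{proof}
Let $g$ generate $G$ and put $T=1-g\in\F_p[G]$. The letter $r$ will range over the divisors of $|G|$, so that $T^r=1-g^r$. Let $C_n\supseteq Z_n\supseteq B_n$ be the cellular chains, cycles and boundaries of $X$ over $\F_p$. Then $C=\bigoplus_rC^r$, where $C^r$ is spanned by the cells whose orbit has $r$ elements and is free over $\F_p[T]/(T^r)$. The sum $F_r=\bigoplus_{s\leq r}C^s$ is the chain complex of the fixed set of $g^r$. The chain complex of $X/G$ is $C/TC$, where in this proof $TC$ denotes the image of $T$.

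We first show that
\begin{equation}\label{eq:cycles}
Z_n\subseteq B_n+\sum_rT^r\big(C_n\cap\partial^{-1}F_r\big)\qquad(n\geq 1).
\end{equation}
Write a cycle $w$ of $\daleth(X)$ as a sum of chains $c_i\in C_n$, $0\leq i<|G|$, with $c_i$ placed on $\Gamma_{g^i}$. For a cell $e$ of $X$, the cells $(e,g^ie)$ and $(e,g^{i'}e)$ of $\daleth(X)$ coincide if and only if $g^i$ and $g^{i'}$ lie in the same coset of the stabiliser $G_e$. Hence the sum of the $\partial c_i$ over any such coset has coefficient zero at $e$. For $0\leq j<r$ put
\[ c_{j,r}=\sum_{i\equiv j\bmod r}c_i,\qquad w_r=\sum_{0\leq j<r}g^jc_{j,r}. \]
Then $\partial c_{j,r}$ involves no cell with $G_e\subseteq\langle g^r\rangle$. The subgroups of $G$ form a chain, so $\partial c_{j,pr}\in F_r$ for $r<|G|$. Therefore
\[ w_{pr}-w_r=\sum_{0\leq j<pr}\big(g^j-g^{\,j\bmod r}\big)c_{j,pr}\in T^r\big(C_n\cap\partial^{-1}F_r\big). \]
Since $w_1=p_{1*}w$ and $w_{|G|}=p_{2*}w$, the hypothesis gives \eqref{eq:cycles}.

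Next we prove the following statements for all $n\geq 0$, by descending induction.
\begin{enumerate}
\item[$(S_n)$] Every $b\in B_n$ with $Tb=0$ has the form $\sum_rT^{r-1}b_r$ with $b_r\in B_n\cap F_r$.
\item[$(P_n)$] $B_n\cap TC_n=TB_n$.
\end{enumerate}
Both hold for $n\geq\dim X$, where $B_n=0$.

\textit{$(S_n)$ implies $(P_n)$.} This is modelled on the socle test for pure subgroups of abelian $p$-groups. Let $b\in B_n\cap TC_n$ satisfy $T^jb=0$. We show by induction on $j$ that $b\in TB_n$, the case $j=0$ being trivial. By $(S_n)$ we have $T^{j-1}b=\sum_rT^{r-1}b_r$, and the $r$-th term lies in $C^r$. But $T^{j-1}b\in T^jC_n$ has no component in $C^r$ for $r\leq j$. So $T^{j-1}b=T^jb'$, where $b'=\sum_{r>j}T^{r-1-j}b_r\in B_n$. The inductive hypothesis now applies to $b-Tb'$.

\textit{$(P_n)$ implies $(S_{n-1})$ for $n\geq 1$.} Let $b=\partial c$ satisfy $Tb=0$. Then $Tc$ is a cycle, so by \eqref{eq:cycles} we have $Tc=b'+\sum_rT^rc_r$ with $b'\in B_n$ and $\partial c_r\in F_r$. Here $b'\in TC_n$, so $b'=Tb''$ with $b''\in B_n$. The chain $c-b''-\sum_rT^{r-1}c_r$ is annihilated by $T$, and hence equals $\sum_rT^{r-1}c'_r$ with $c'_r\in C^r_n$. Thus $b=\sum_rT^{r-1}\partial(c_r+c'_r)$, as required.

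Finally, let $n\geq 1$ and let $c\in C_n$ represent a cycle of $X/G$, so that $\partial c\in TC_{n-1}$. By $(P_{n-1})$ we have $\partial c=T\partial c'$ for some $c'$. Then $c-Tc'\in Z_n$, and $Z_n\subseteq B_n+TC_n$ by \eqref{eq:cycles}. So $c$ represents a boundary of $X/G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cyclic}]
The map $\id_X$ is linked to a constant map. Hence the orbit map is null-homotopic (as observed in \cite{BEV}). Moreover, $p_{1*}-p_{2*}$ is onto in positive degrees with any coefficients, since a leap changes the induced map in homology by a homomorphism that factors through $p_{1*}-p_{2*}$.

Fix a prime $p$ and write $G=P\times Q$, where $P$ is the Sylow $p$-subgroup. By the transfer \cite[Chapter III]{Bredon}, $X\to X/Q$ is onto in mod $p$ homology. It also carries $\daleth(X)$ into the saturated diagonal of the $P$-complex $X/Q$. So Lemma \ref{lem:cyclic} applies to $X/Q$, and $X/G$ is mod $p$ acyclic. The transfer also shows that $|G|$ annihilates $\widetilde H_*(X/G;\Z)$. As $p$ was arbitrary, $X/G$ is acyclic.

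The group of lifts of elements of $G$ to the universal cover of $X$ surjects onto $\pi_1(X/G)$ \cite{Armstrong}, and its subgroup $\pi_1(X)$ maps trivially. So $\pi_1(X/G)$ is a quotient of $G$. It is therefore abelian, and hence trivial by acyclicity.
\end{proof}

\subsection{Non-cyclic groups}

\begin{theorem}\label{thm:noncyclic}
Suppose that $G$ is not nilpotent, or that it has a subquotient $\Z/n\times\Z/n$ with $n$ an odd prime or $n=4$. Then there is a simply connected finite $G$-complex $X$ with $\TC{G}{3}(X)=1$ and $\widetilde H_*(X/G;\F_p)\neq 0$ for some prime $p$. In particular, this holds for every non-cyclic group of odd order.
\end{theorem}

Write $\{-,-\}$ for stable homotopy classes of maps. Call a based finite $G$-complex $X$ \textit{split} if $d=p_1-p_2\in\{\daleth(X),X\}$ has a stable right inverse. Write $M_n=S^1\cup_ne^2$, with the trivial action.

\begin{lemma}\label{lem:split}
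If $X$ is split, then $\TC{G}{3}(\Sigma^NX)=1$ for all large $N$.
\end{lemma}

\begin{proof}
For large $N$ there is a map $r\colon\Sigma^NX\to\daleth(\Sigma^NX)$ with $p_1r-p_2r\simeq\id$. If $\Delta$ is the diagonal, then $r-\Delta p_2r$ has projections homotopic to the identity and to the constant map. So $\cat^{G,2}(\Sigma^NX)=1$, and \eqref{eq:catTC} applies.
\end{proof}

\begin{lemma}\label{lem:nonnilpotent}
Let $H=P\rtimes C$, where $P$ is a $p$-group and $C=\langle h\rangle$ has order prime to $p$ and acts non-trivially on $V=H_1(P;\F_p)$. Then there is a split $H$-complex $X$ with $\widetilde H_*(X/H;\F_p)\neq 0$.
\end{lemma}

\begin{proof}
Embed $H$ in some $SU(l)$ and let it act by left translations. This action is free, and it is trivial on homology. Let $\Theta$ be the unreduced suspension of the $H$-set $H/P$, based at a cone point. Then $\widetilde H_*(\Theta;\F_p)$ is the augmentation ideal $I$ of $\F_p[C]$, on which $1-h$ is invertible. Put
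\[ X=SU(l)_+\wedge\Theta\wedge M_p. \]
The reduced integral homology of $X$ is a finite $p$-group, and $1-h$ is an isomorphism in reduced mod $p$ homology. So $\id-h$ is a stable self-equivalence of $X$. It is the composite of $x\mapsto(x,hx)$ with $d$, so $X$ is split.

We have $X/P=(SU(l)/P)_+\wedge\Theta\wedge M_p$ and $H_1(SU(l)/P;\F_p)=V$. The mod $p$ homology of $X/H$ is the module of $C$-coinvariants of that of $X/P$. It thus contains $(V\otimes I)_C\otimes\widetilde H_*(M_p;\F_p)$. Since $\F_p[C]=I\oplus\F_p$, we have $\dim(V\otimes I)_C=\dim V-\dim V_C>0$.
\end{proof}

\begin{lemma}\label{lem:abelian}
Let $H=\Z/n\times\Z/n$, where $n$ is an odd prime or $n=4$. Then there is a split $H$-complex $X$ with $X/H\simeq\Sigma^2M_n$.
\end{lemma}

\begin{proof}
The group $(\Z/n)^3$ acts on the join $\Z/n*\Z/n*\Z/n$, and its diagonal subgroup acts freely. Let $L$ be the quotient of the join by this subgroup, and identify $H$ with the quotient group. Then $L$ is a $2$-dimensional $H$-complex with $\pi_1(L)=\Z/n$ and three vertices, all fixed. Base it at the third vertex. Any triangle of $L$ maps homeomorphically onto $L/H$. If $\rho$ is the resulting fold of $L$ onto a triangle, then $x\mapsto(x,\rho x)$ is a right inverse of $d$. So $L$ is split, and so is $X_0=L\wedge M_n$. Note that $X_0/H$ is contractible.

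Let $h_1,h_2$ be the images of generators of the first two factors of $(\Z/n)^3$. They generate $H$. The element $h_i$ fixes the image of the join of the other two copies of $\Z/n$. That join is connected, so its image carries $\pi_1(L)$. Thus a generator $\gamma\colon S^1\to L$ of $\pi_1(L)$ is homotopic into $L^{h_1}$ and also into $L^{h_2}$. Put
\[ U=S^1\wedge M_n,\qquad z=\gamma\wedge\id\colon U\to X_0. \]
Then $z$ is homotopic into each $X_0^{h_i}$, and hence $gz\simeq z$ for all $g\in H$.

Furthermore, $z$ has a stable left inverse. Indeed, $M_n$ is the $2$-skeleton of $K(\Z/n,1)$, so there is a map $L\to M_n$ taking $\gamma$ to the bottom circle. The inclusion $S^1\wedge M_n\to M_n\wedge M_n$ splits stably, because $n\cdot\id_{M_n}$ is stably null for $n\not\equiv 2\pmod 4$ \cite{ArakiToda}.

Let $X=X_0\cup(H_+\wedge CU)$ be obtained by attaching a free orbit of cones along the translates of $z$. Then $X/H\simeq\Sigma U=\Sigma^2M_n$. Consider the exact sequence
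\[ \{X,X_0\}\to\{X,X\}\xrightarrow{\ \kappa\ }\Z[H]\otimes\{X,\Sigma U\}\to\{X,\Sigma X_0\}. \]
Up to sign, the last map is the augmentation followed by the injection $(\Sigma z)_*$. So the image of $\kappa$ is $I_H\otimes\{X,\Sigma U\}$, where $I_H$ is the augmentation ideal. Let $J$ be the image of $d_*\colon\{X,\daleth(X)\}\to\{X,X\}$. It contains $\ker\kappa$, because $X_0$ is split.

Fix $i\in\{1,2\}$. A map $U\to X_0^{h_i}$ homotopic to $z$ extends, through the cone attached along $z$, to a map $c\colon CU\to X$. The maps $(c,c)$ and $(c,h_ic)$ agree on $U$, so together they define $r\colon\Sigma U\to\daleth(X)$. The image of $dr$ in $\{\Sigma U,X/X_0\}=\Z[H]\otimes\{\Sigma U,\Sigma U\}$ is $\pm(1-h_i)\otimes\id$. Now translate $r$ diagonally by elements $g\in H$, and precompose with elements of $\{X,\Sigma U\}$. As the elements $g(1-h_i)$ span $I_H$, we find that $\kappa(J)$ is the whole image of $\kappa$. Hence $J=\{X,X\}$ contains the identity, and $X$ is split.
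\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noncyclic}]
By Lemma \ref{lem:split}, it suffices to find a split $G$-complex whose orbit space is not mod $p$ acyclic. If a quotient group of $G$ admits one, so does $G$. The same holds for a subgroup $H$, since inducing a split $H$-complex gives a split $G$-complex with the same orbit space. So Lemma \ref{lem:abelian} covers the second hypothesis.

If $G$ is not nilpotent, then it has no normal $p$-complement for some prime $p$. By Frobenius' theorem \cite[Theorem 7.4.5]{Gorenstein}, some element $h$ of order prime to $p$ normalises a $p$-subgroup $P$ without centralising it. By Burnside's theorem \cite[Theorem 5.1.4]{Gorenstein}, $h$ acts non-trivially on the Frattini quotient $H_1(P;\F_p)$. Apply Lemma \ref{lem:nonnilpotent} to $P\rtimes\langle h\rangle$.

Finally, a non-cyclic nilpotent group of odd order maps onto $\Z/p\times\Z/p$ for some odd prime $p$.
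\end{proof}

\begin{corollary}\label{cor:manifolds}
For every $n$ there are smooth actions of finite groups $G$ on simply connected closed manifolds $M$ of each of the following kinds:
\begin{enumerate}
\item[\textnormal{(1)}] $M/G$ is contractible and $\TC{G}{\infty}(M)>n$;
\item[\textnormal{(2)}] $\TC{G}{\infty}(M)=1$ and $TC(M/G)>n$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{lem:double}, simply connected finite complexes suffice. For (1), take the $n$-th power of $\Sigma\mathbb{R}P^2$ with the component-wise action of $(\Z/2)^n$ by reflections. By the proof of Theorem \ref{thm:if}, the top class of each factor satisfies the hypothesis of Lemma \ref{lem:lower}(1). For (2), take the $n$-th power of a complex from Theorem \ref{thm:noncyclic}, again with the component-wise action. Its orbit space has mod $p$ cup-length at least $n$.
\end{proof}

The table records, group by group, which implications hold for all finite-dimensional $G$-complexes.

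\begin{center}
\begin{tabular}{@{}lcc@{}}\toprule
& $X/G\simeq *$ implies & $\TC{G}{\infty}(X)=1$\\
\textsc{Group} & $\TC{G}{\infty}(X)=1$ & implies $X/G\simeq *$\\ \midrule
trivial & true & true\\
cyclic, non-trivial & false & true\\
non-nilpotent & false & false\\
with a subquotient $(\Z/n)^2$, $n\geq 3$ & false & false\\
all others & false & not decided\\ \bottomrule
\end{tabular}
\end{center}

\section{Closing comments}

\subsection{Spaces with $\TC{G}{\infty}=1$}

Corollary \ref{cor:manifolds} shows that the homotopy type of the orbit space cannot decide whether $\TC{G}{\infty}(X)=1$. We do not offer a replacement criterion valid for all spaces. There is one for finite $G$-complexes with $\cat(X)\leq 2$, such as suspensions. By Proposition \ref{prop:restriction}, such a complex has $\TC{G}{\infty}(X)=1$ if and only if some map $r\colon X\to\daleth(X)$ has $p_1r\simeq\id_X$ and $p_2r$ null-homotopic. The manifolds $B_m$ show that in general no fixed number of leaps suffices.

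\subsection{Open problems}

The third problem of \cite[Section 7.2]{BK}, on the fibre of $\pi_k$, is not addressed here. Our results raise the following further questions.

\begin{itemize}
\item Can the constant $C$ in Corollary \ref{cor:TC} be taken to be zero? Proposition \ref{prop:restriction} does not exclude this, since it involves the term $k=1$.
\item Does Theorem \ref{thm:cyclic} hold for $\Z/2\times\Z/2$? If it fails for this group, then it fails for every non-cyclic group, by induction and inflation of the action. The construction of Lemma \ref{lem:abelian} breaks down because $\id_{M_2}$ has stable order $4$. All groups in the last row of the table are products of a non-cyclic $2$-group and a cyclic group of odd order.
\item Which homotopy types are orbit spaces of finite $G$-complexes with $\TC{G}{\infty}=1$? Their reduced homology is finite, by the transfer. Does every simply connected finite complex with this property occur?
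\end{itemize}

\end{document}
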